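\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\TT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}

\title{Gambler's ruin estimates on finite domains\\ without a Harnack inequality for the Doob transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis, Houston-Edwards and Saloff-Coste estimated the harmonic measure of a finite domain, seen from a central point, in terms of the Perron-Frobenius eigenfunction. They assumed that the underlying chain and its Doob transform both satisfy a parabolic Harnack inequality. We remove the second assumption. We give a necessary and sufficient condition for the corresponding Green function estimate, and a two-sided bound that requires no regularity of the boundary. In $\Z^2$ a spectral gap condition is necessary and sufficient. In $\Z^n$, $n\ge3$, the bound contains a correction whose exponent is optimal. The uncorrected estimate holds uniformly on the $s$-John domains of $\Z^n$ if and only if $s<n/(n-2)$. It extends to all starting points far from the exit if and only if $s<\min\{2,(n+1)/(n-1)\}$.
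\end{abstract}

\section{Introduction}

Three gamblers share a fixed number of chips. In each round two of them, picked at random, bet one chip on a fair coin. If play stops when somebody is broke, the vector of fortunes performs a random walk in a triangle. Other stopping rules replace the triangle by a set $U$ that may be very irregular. How are the chips divided when the game ends?

We study this question in the framework of \cite{DHS}. Let $(\mathfrak X,\mathfrak E)$ be a connected, locally finite graph with distance $d$ and closed balls $B(x,r)$. It carries positive vertex weights $\pi(x)$ and positive edge weights $\mu_{xy}$ with $\sum_y\mu_{xy}\le\pi(x)$. The chain $(X_t)$ moves from $x$ to a neighbor $y$ with probability $K(x,y)=\mu_{xy}/\pi(x)$ and otherwise stays at $x$. We assume throughout that the graph is elliptic and $\theta$-Harnack, with volume growth exponent at most $\nu$, where $\nu\ge\theta\ge2$. These terms are recalled in Section~\ref{sec-basic}. For $\Z^n$, $n\geq 2$, take $\theta=2$ and $\nu=n$.

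Let $U\ne\mathfrak X$ be a finite connected set, with exterior boundary $\partial U$, inner distance $d_U$, inner balls $B_U$ and exit time $\tau_U$. Our standing assumption on $U$ is that, for a point $o$ and an integer $R\ge1$,
\begin{equation}\label{round}
B(o,4R)\subset U\subset B(o,AR).
\end{equation}
Let $K_U$ be the restriction of $K$ to $U$, and set
$$k_U^t(x,z)=\frac{K_U^t(x,z)}{\pi(z)},\qquad g_U(t,x,z)=\sum_{l<t}k_U^l(x,z).$$
The probability that the chain started at $x$ exits by time $t$ through the edge $y_z^*=\{z,y\}$, $z\in U$, $y\in\partial U$, is
$$P_U(t,x,y_z^*)=g_U(t,x,z)\mu_{zy}.$$
We omit $t$ when $t=\infty$. Summing over $z$ gives the harmonic measure $P_U(x,y)$. Let $\beta_0=1-1/T_U$ and $\phi_0$ be the Perron-Frobenius eigenvalue and eigenfunction of $K_U$, with $\pi(\phi_0^2)=1$. The Doob transform is the chain
$$K_{\phi_0}(x,y)=\frac{K_U(x,y)\phi_0(y)}{\beta_0\phi_0(x)},\qquad \pi_{\phi_0}=\phi_0^2\pi .$$

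Diaconis, Houston-Edwards and Saloff-Coste \cite[Theorem 5.10]{DHS} prove that
\begin{equation}\label{ruin}
P_U(o,y)\approx T_U\phi_0(o)\sum_{z\in U}\phi_0(z)\mu_{zy}\approx\frac{T_U}{\sqrt{\pi(U)}}\sum_{z\in U}\phi_0(z)\mu_{zy}
\end{equation}
under two more hypotheses: $U\subset B_U(o,AR)$, and $K_{\phi_0}$ is itself a $\theta$-Harnack chain. They verify these for inner-uniform domains when $\theta=2$. Formula \eqref{ruin} is the boundary case of the Green function estimate
\begin{equation}\label{G}\tag{G}
g_U(o,z)\approx T_U\phi_0(o)\phi_0(z)\approx\frac{T_U\phi_0(z)}{\sqrt{\pi(U)}},\qquad z\in U\setminus B(o,2R).
\end{equation}

This article determines what is true without the two extra hypotheses.
\begin{itemize}
\item Estimate \eqref{G} holds exactly when $\pi_{\phi_0}(B(o,R))\geq c$ and the lazy Doob transform mixes in total variation in time $O(T_U)$ (Theorem~\ref{th-crit}).
\item Let $\eps$ be the relative decrease of $T_U$ caused by removing $B(o,R)$. For every $U$ satisfying \eqref{round}, with $L(z)=1+\log^+(\phi_0(o)/\phi_0(z))$,
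$$c\,\eps^{C}\exp\left(-CL(z)^{1-\theta/\nu}\right)\le\frac{P_U(o,y_z^*)}{T_U\phi_0(o)\phi_0(z)\mu_{zy}}\le C\eps^{-2}$$
(Theorem~\ref{th-all}). When $\nu=\theta$, as in the three-player game, \eqref{G} is equivalent to $\eps\ge c$. In $\Z^n$, $n\ge3$, the exponent $1-2/n$ is optimal.
\item In $\Z^n$, formula \eqref{ruin} holds uniformly on $s$-John domains if and only if $s<n/(n-2)$. Its analogue for arbitrary starting points far from the exit holds if and only if $s<\min\{2,(n+1)/(n-1)\}$ (Theorems~\ref{th-John} and~\ref{th-sharp}). The estimate of $P_U(t,o,y_z^*)$ in \cite[Theorem 6.15]{DHS} extends from inner-uniform domains and $\theta=2$ to John domains and all $\theta$.
\end{itemize}

Work following \cite{DHS} has refined the estimates for the simplex \cite{DE,DW,OS} and studied $\phi_0$ in discretized Lipschitz domains \cite{BeBo}. Lierl \cite{Lierl} treats diffusions with general $\theta$ in inner-uniform domains. The companion paper \cite{DHS0} bounds the convergence of the Doob transform in John domains, but its most complete results need inner uniformity.

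The closest work on rougher domains concerns Brownian motion. Cranston and McConnell \cite{CM} bounded conditioned lifetimes in the plane by the area, and showed that they can have infinite mean in a bounded domain of $\mathbb R^3$. We use their decomposition into level sets, in the form given by Chung \cite{Chung}; see also \cite{Ban}. Comparisons of the ground state with the heat kernel or Green function of a fixed domain are due to Ba\~nuelos and Davis \cite{BD} in the plane, and to Murata \cite{Mur} under a semismallness condition. Bass and Burdzy \cite{BB1,BB2} found the critical values $s=2$ for the boundary Harnack principle and $s=3$ for bounded lifetimes in twisted H\"older domains of order $1/s$. These are essentially $s$-John domains with a capacity condition on the complement. Aikawa \cite{Aik} gave sufficient conditions for intrinsic ultracontractivity and the boundary Harnack principle in terms of the widths of sublevel sets of the Green function; see also \cite{ABM}. We borrow this point of view, and the box argument of \cite{BB1,Aik}. We impose no capacity condition, which is why our thresholds depend on the dimension. To our knowledge, the thresholds for $n\geq4$ and the correction $L^{1-2/n}$ have not appeared for Brownian motion either.

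Section~\ref{sec-basic} reduces the problem to the probability of hitting $B(o,R)$. Section~\ref{sec-crit} proves the criterion, and Section~\ref{sec-all} the bound for arbitrary domains. Section~\ref{sec-John} treats $s$-John domains. Section~\ref{sec-ex} constructs the examples that show optimality.

\section{Basic computations}\label{sec-basic}

\subsection{Harnack graphs}

Ellipticity means that $\pi(x)\le P_e\mu_{xy}$ on every edge. Put $t_r=\lceil r^\theta\rceil$. The graph is $\theta$-Harnack if every non-negative solution of $u(t+1,\cdot)=Ku(t,\cdot)$ in $[0,4t_r]\times B(x,2r)$ satisfies
\begin{equation}\label{PHI}
u(t,y)\le C_H\big(u(t',y')+u(t'+1,y')\big)
\end{equation}
for $t\in[t_r,2t_r]$, $t'\in[3t_r,4t_r]$ and $y,y'\in B(x,r)$.

Write $V(x,r)=\pi(B(x,r))$, $k^t(x,y)=K^t(x,y)/\pi(y)$ and $\Lambda(r,t)=(r^\theta/t)^{1/(\theta-1)}$. By \cite[Theorem 3.1]{GT} (see also \cite{BaBa}), $V$ is doubling and, for $t\ge\max\{1,d(x,y)\}$,
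\begin{equation}\label{HK}
k^t(x,y)\le\frac{Ce^{-c\Lambda(d(x,y),t)}}{V(x,t^{1/\theta})},\qquad
(k^t+k^{t+1})(x,y)\ge\frac{ce^{-C\Lambda(d(x,y),t)}}{V(x,t^{1/\theta})}.
\end{equation}
We fix $\nu\ge\theta$ such that
\begin{equation}\label{VD}
V(x,r')\le C_V(r'/r)^\nu V(x,r),\qquad 1\le r\le r'.
\end{equation}
The constants $c,C$, and those implied by $\approx$, depend only on $\theta,\nu,P_e,C_H,C_V,A$ and on the constants in the hypotheses of the statement at hand.

We use three standard consequences of \eqref{HK}, valid for $r\ge1$:
\begin{gather}
k^t(x,y)\le C/V(x,r)\quad\mbox{for all $t$, if } d(x,y)\ge r,\label{off}\\
\PP_x(\tau_{B(x,r)}\le t)\le Ce^{-c\Lambda(r,t)},\label{exit}\\
\sum_{t\le Cr^\theta}k^t_{B(x,4r)}(y,y')\ge\frac{cr^\theta}{V(x,r)},\qquad y,y'\in B(x,2r).\label{killed}
\end{gather}
The last is obtained by using \eqref{HK} at a small multiple of the time $r^\theta$, where killing is negligible, and chaining. It implies that the walk started in $B(x,2r)$ hits a set $S\subset B(x,2r)$ within time $Cr^\theta$, and before leaving $B(x,4r)$, with probability at least $c\pi(S)/V(x,r)$.

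\subsection{Reduction to a hitting probability}

Scalar products are taken in $L^2(\pi)$, and functions on $U$ are extended by zero. For $W\subset U$ set
$$G_W=\sum_{t\ge0}K_W^t,\qquad\beta_W=\|K_W\|_{2\to2}=1-\frac1{T_W},\qquad\TT(W)=\max_x\EE_x\tau_W .$$
Then $T_W\le\TT(W)$. If $\PP_x(\tau_W\le t)\ge p$ for all $x\in W$, then $\TT(W)\le t/p$.

Let $B=B(o,R)$ and $D=U\setminus B$, and let $\sigma$ be the hitting time of $B$. By doubling, $V(x,R)\approx\pi(U)$ for $x\in U$. Define
$$h(x)=\PP_x(\sigma<\tau_U),\qquad h_t(x)=\PP_x(\sigma<\tau_U,\ \sigma\le t),$$
$$\Phi=\frac{\phi_0}{\phi_0(o)},\qquad\Gamma=\frac h\Phi,\qquad b=\phi_0(o)^2\pi(U),\qquad\gamma=1-\frac\theta\nu .$$

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item[(i)] $\beta_0^{t_R}\ge c$. In particular $T_U\ge cR^\theta$.
\item[(ii)] $k_W^t(x,y)\le C\beta_W^{t-2t_R}/\pi(U)$ for $W\subset U$ and $t\ge2t_R$. Consequently $\phi_0^2\le C/\pi(U)$ and $\TT(U)\le CT_U$.
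\item[(iii)] $\Phi\approx1$ on $B$, so that $\pi_{\phi_0}(B)\approx b$.
\item[(iv)] $\TT(W)\le CR^\theta(\pi(W)/\pi(U))^{1-\gamma}$ for $W\subset D$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $U$ contains an edge, $\beta_0\ge1/P_e$, which settles bounded $R$. For $t=\lfloor cR^\theta\rfloor$, \eqref{exit} gives $\pi(B)/2\le\langle\one_B,K_U^t\one_U\rangle\le\beta_0^t\pi(U)$.

(ii) We have $k_W^t(x,y)\le\beta_W^{t-2t_R}\big(k^{2t_R}(x,x)k^{2t_R}(y,y)\big)^{1/2}$, and \eqref{HK} applies. The consequences follow from $\beta_0^{2t_R}\phi_0(x)^2\le k_U^{2t_R}(x,x)$ and by summing over $t$ and $y$.

(iii) Apply \eqref{PHI} to $\beta_0^t\phi_0(x)$ and use (i).

(iv) By \eqref{HK}, from any point of $U$ the unkilled walk hits $B$ within time $CR^\theta$ with probability at least $c$. So $\TT(D)\le CR^\theta$. For $W\neq\emptyset$ put $t=C_1R^\theta(\pi(W)/\pi(U))^{\theta/\nu}$. If $C_1$ is large, then $t\ge1$ by \eqref{VD} and ellipticity. If $t>R^\theta$ we are done. Otherwise, for $x\in W$ and $C_1$ large,
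$$\PP_x(X_{\lceil t\rceil}\in W)\le C(R^\theta/t)^{\nu/\theta}\pi(W)/\pi(U)\le1/2,$$
and hence $\TT(W)\le 2\lceil t\rceil$.
\end{proof}

Let $\EE^{\phi_0}$ denote expectation for the Doob transform. Its definition gives $\phi_0(z)\EE_z^{\phi_0}f(\sigma)=\EE_z[\beta_0^{-\sigma}f(\sigma)\phi_0(X_\sigma);\sigma<\tau_U]$. By (iii),
\begin{equation}\label{rep}
\Phi(z)\approx\EE_z[\beta_0^{-\sigma};\sigma<\tau_U],\qquad\Gamma(z)\approx\EE_z^{\phi_0}[\beta_0^\sigma].
\end{equation}
In particular $\Gamma\le C$. Representations of this kind are classical; see, e.g., \cite{DM}.

\begin{lem}\label{lem-green}
For $x\in B$, $z\in U\setminus B(o,2R)$ and $t\ge t_R$,
\begin{equation}\label{gup}
g_U(t,x,z)\le\frac C{\pi(U)}\min\{t\,\Phi(z),\,T_Uh(z)\}.
\end{equation}
For all $x,z\in U$ and $20t_R\le t\le\infty$,
\begin{equation}\label{glow}
g_U(3t,x,z)\ge c\min\{t,T_U\}\,\phi_0(o)^2h_t(x)h_t(z).
\end{equation}
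\end{lem}

\begin{proof}
If $z\notin B(o,2R)$, then $(l,x)\mapsto k_U^l(x,z)$, extended by zero to $l<0$, solves the heat equation in $B(o,2R)$ at all times. Apply \eqref{PHI}, average over $B$ and sum over $l$. This gives
$$g_U(t,x,z)\le\frac C{\pi(U)}\sum_{l\le3t}K_U^l\one_B(z).$$
Since $K_U^l\one_B\le C\beta_0^l\Phi$, the sum is at most $Ct\Phi(z)$. It is also at most $h(z)\max_BG_U\one_B\le CT_Uh(z)$.

For even $l\ge t_R$ and $x,x'\in B$, the spectral theorem and \eqref{PHI} in each variable give
$$\beta_0^l\phi_0(o)^2\le k_U^l(o,o)\le C\sum_{i=0}^2k_U^{l+4t_R+i}(x,x').$$
Summing over $l$ yields $g_U(t,x,x')\ge c\min\{t,T_U\}\phi_0(o)^2$. Now \eqref{glow} follows from symmetry and the strong Markov property at $\sigma$, used once in each variable.
\end{proof}

Taking $t=\infty$, we obtain
\begin{align}
g_U(x,z)&\ge c\,\Gamma(x)\Gamma(z)\,T_U\phi_0(x)\phi_0(z),&& x,z\in U,\label{low}\\
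g_U(o,z)&\le Cb^{-1}\Gamma(z)\,T_U\phi_0(o)\phi_0(z),&& z\in U\setminus B(o,2R).\label{up}
\end{align}
Note that $\Gamma(o)=1$. The task is therefore to bound $\Gamma$ and $b$ from below.

\section{A criterion based on the Doob transform}\label{sec-crit}

Let $t_{\rm mix}$ be the total variation mixing time of $(I+K_{\phi_0})/2$. Peres and Sousi \cite{PS} and Oliveira \cite{Oli} proved that the lazy version of a finite irreducible reversible chain has mixing time at most $C\max_{x,S}\EE_x\sigma_S$. Here $\sigma_S$ is the hitting time of $S$, the maximum is over sets of stationary measure at least $1/4$, and $C$ is universal.

\begin{theo}[Necessary and sufficient condition]\label{th-crit}
The following are equivalent, the constants in each statement controlling those in the others.
\begin{enumerate}
\item[(a)] Estimate \eqref{G} holds.
\item[(b)] $h\ge c\Phi$ on $U$.
\item[(c)] $\max_z\EE_z^{\phi_0}\sigma\le CT_U$.
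\item[(d)] $\pi_{\phi_0}(B)\ge c$ and $t_{\rm mix}\le CT_U$.
\end{enumerate}
They imply \eqref{ruin}, and $P_U(x,y_z^*)\ge cT_U\phi_0(x)\phi_0(z)\mu_{zy}$ for every $x\in U$.
\end{theo}

\begin{proof}
Assume (a). Then $b\approx1$, and \eqref{up} gives $\Gamma\ge c$ outside $B(o,2R)$. Inside that ball, $h\ge c$ by \eqref{killed} and $\Phi\le C$ by Lemma~\ref{lem-basic}(ii). This proves (b). Conversely, (b) gives $\Phi\le C$, so $1=\pi(\phi_0^2)\le Cb$ and $b\approx1$. Then \eqref{low} and \eqref{up} give (a) and the last assertion.

If $\EE_z^{\phi_0}\beta_0^\sigma\ge c$ for all $z$, then $\PP_z^{\phi_0}(\sigma\le CT_U)\ge c/2$ for all $z$, and (c) follows. The converse is Jensen's inequality. By \eqref{rep}, (b) and (c) are equivalent.

Under (b), we have $\pi_{\phi_0}(B)\approx1$, and \eqref{low} gives for every $S\subset U$
$$\EE_x^{\phi_0}\beta_0^{\sigma_S}\ge\frac1{T_U}\sum_t\beta_0^tK_{\phi_0}^t(x,S)=\sum_{z\in S}\frac{g_U(x,z)\phi_0(z)\pi(z)}{T_U\phi_0(x)}\ge c\pi_{\phi_0}(S).$$
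As above, sets of measure at least $1/4$ are hit in mean time at most $CT_U$, and (d) follows. Finally, under (d) the lazy chain is in $B$ at time $Ct_{\rm mix}$ with probability at least $\pi_{\phi_0}(B)/2$, from any start. This gives (c).
\end{proof}

\begin{rem}
This contains \cite[Theorem 5.10]{DHS}. The Doob transform is elliptic, because $\phi_0(x)\ge\phi_0(y)/P_e$ for neighbors $x,y\in U$. If it is $\theta$-Harnack and $U\subset B_U(o,AR)$, then doubling and \eqref{HK} for that chain show that it hits $B$ in mean time at most $CR^\theta$. Thus (c) holds.
\end{rem}

\begin{rem}\label{rem-time}
Suppose that \eqref{G} holds and $\EE_z[\sigma\mid\sigma<\tau_U]\le CR^\theta$ for all $z$. Then $h_t\ge h/2\approx\Phi$ for $t\ge2CR^\theta$, and Lemma~\ref{lem-green} gives
\begin{equation}\label{time}
P_U(t,o,y_z^*)\approx\min\{t,T_U\}\,\phi_0(o)\phi_0(z)\mu_{zy},\qquad t\ge C'R^\theta .
\end{equation}
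\end{rem}

\section{Two-sided estimates in arbitrary domains}\label{sec-all}

Estimate \eqref{G} can fail because a second large room, behind a narrow door, carries much of $\phi_0$ but little harmonic measure. We measure this effect by
$$\eps=1-\frac{T_D}{T_U}=\frac{\beta_0-\beta_D}{1-\beta_D}\in(0,1).$$
Recall that $L(z)=1+\log^+(1/\Phi(z))$.

\begin{theo}[Harmonic measure of an arbitrary domain]\label{th-all}
For every $U$ satisfying \eqref{round} and every $z\in U\setminus B(o,2R)$,
\begin{equation}\label{main}
c\,\eps^C\exp\left(-CL(z)^{1-\theta/\nu}\right)\le\frac{g_U(o,z)}{T_U\phi_0(o)\phi_0(z)}\le C\eps^{-2}.
\end{equation}
Moreover $c\eps^2\le\phi_0(o)^2\pi(U)\le C$. If \eqref{G} holds, then $\eps\ge c$.
\end{theo}

The proof begins with the argument of \cite{CM,Chung}.

\begin{lem}\label{lem-level}
Let $W\subset U$, and let $u\ge0$ satisfy $Ku\le u$ on $W$. For $a>0$,
$$G_W\one_{\{a<u\le2a\}}\le3\,\TT\big(W\cap\{a/2<u<4a\}\big).$$
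\end{lem}

\begin{proof}
Before time $\tau_W$, let a sojourn begin when the walk enters $\{a<u\le2a\}$ and end when it leaves $W\cap\{a/2<u<4a\}$. Between the beginnings of two consecutive sojourns, the non-negative supermartingale $u(X_{t\wedge\tau_W})$ upcrosses $[a/2,a]$ or $[2a,4a]$. By Doob's inequality, each of these intervals has at most one upcrossing on average. So the mean number of sojourns is at most $3$.
\end{proof}

We interpolate between $h$ and $\Phi$ by the functions
$$u_\xi(x)=\EE_x[\xi^\sigma;\sigma<\tau_U],\qquad1\le\xi\le1/\beta_0 .$$
They increase with $\xi$ and satisfy $u_\xi=\xi Ku_\xi$ on $D$. Also $u_1=h$, and $u_{1/\beta_0}\approx\Phi$ by \eqref{rep}. For $k\in\Z$ set
\begin{align*}
W_k(\xi)&=D\cap\{2^{-k-1}<u_\xi\le2^{-k}\},\\
W_k^*(\xi)&=D\cap\{2^{-k-2}<u_\xi<2^{-k+1}\}.
\end{align*}

\begin{pro}\label{pro-key}
We have $\Phi\le C/\eps$ and, for $z\in U$,
\begin{equation}\label{key}
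\log\frac1{\Gamma(z)}\le C\log\frac2\eps+\frac C{T_U}\sup_\xi\sum_k\min\Big\{1,\frac{2^{-k}}{h(z)}\Big\}\,\TT(W_k^*(\xi)).
\end{equation}
Furthermore, for $W\subset D$,
\begin{equation}\label{life}
\EE_z[\tau_W\mid\sigma<\tau_U]\le6\sum_{k\ge0}\TT(W\cap W_k^*(1)).
\end{equation}
\end{pro}

\begin{proof}
Note that $\beta_0^{-1}-1\le C/T_U$ and $1-\beta_D/\beta_0\ge\eps/T_U$. By Lemma~\ref{lem-basic}(i) and (ii),
$$u_{1/\beta_0}(x)\le\EE_x\beta_0^{-\tau_D}=1+(\beta_0^{-1}-1)\sum_t\beta_0^{-t}\PP_x(\tau_D>t)\le1+\frac C{T_U}\Big(t_R+\frac{T_U}\eps\Big).$$
Hence $\Phi\le C/\eps$.

Fix $\xi$ and drop it from the notation. Put $v_k=\sum_t\xi^tK_D^t\one_{W_k}$ and $M_k=\max v_k$. Use Lemma~\ref{lem-level} for the terms with $t<2t_R$, and Lemma~\ref{lem-basic}(ii) for the others. This gives
\begin{equation}\label{Mk}
M_k\le C\,\TT(W_k^*)+\frac C{1-\xi\beta_D}\,\frac{\pi(W_k)}{\pi(U)}.
\end{equation}
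Let $\sigma_k$ be the hitting time of $W_k$. The process $\xi^tu(X_t)$ is a martingale up to time $\tau_D$, so
$$v_k(z)\le M_k\,\EE_z[\xi^{\sigma_k};\sigma_k<\tau_D]\le2^{k+1}M_ku(z).$$
Therefore
\begin{equation}\label{der}
\xi\,\partial_\xi\log u(z)=\frac1{u(z)}\sum_t\xi^tK_D^tu(z)\le2\sum_kM_k\min\Big\{1,\frac{2^{-k}}{u(z)}\Big\}.
\end{equation}
The function $1-\xi\beta_D$ is affine on $[1,1/\beta_0]$, an interval of length at most $C/T_U$. Its values at the endpoints are at least $1/T_U$ and $\eps/T_U$. The integral of its reciprocal is thus at most $C\log(2/\eps)$. Insert \eqref{Mk} in \eqref{der}, use $u\ge h$ and $\sum_k\pi(W_k)\le\pi(U)$, and integrate in $\xi$. This proves \eqref{key}.

For \eqref{life}, the left side equals $G_Wh(z)/h(z)$. Repeat the proof of the inequality in \eqref{der} with $\xi=1$ and with $W$ in place of $D$, and bound $M_k$ directly by Lemma~\ref{lem-level}.
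\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-all}]
Since $1=\pi(\phi_0^2)\le b\max\Phi^2$, we have $b\ge c\eps^2$. The upper bound in \eqref{main} follows from \eqref{up}.

For the lower bound, fix $z$. Let $Y=\log^+(1/\Gamma(z))$ and $\omega_k=\min\{1,2^{-k}/h(z)\}$. Each point lies in at most three of the sets $W_k^*$, and these are empty for $k<k_0=-\log_2(C/\eps)$. Lemma~\ref{lem-basic}(iv) and H\"older's inequality give
$$\sum_k\omega_k\TT(W_k^*)\le CR^\theta\Big(\sum_{k\ge k_0}\omega_k\Big)^\gamma\le CR^\theta\Big(\log\frac2\eps+\log\frac1{h(z)}\Big)^\gamma .$$
As $\log(1/h(z))\le Y+L(z)$, \eqref{key} yields
$$Y\le C\log(2/\eps)+CL(z)^\gamma+CY^\gamma .$$
The last term can be absorbed because $\gamma<1$. Now apply \eqref{low} with $x=o$.

For the last assertion, let $\psi\ge0$ be an eigenfunction of $K_D$ for $\beta_D$, extended by zero. For $f$ supported in $U$,
$$\langle\psi,Kf\rangle=\beta_D\langle\psi,f\rangle+\langle K\psi,f\one_B\rangle .$$
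Take $f=\Phi$ and $f=h$. Since $\Phi\approx h$ on $B$, we get $(\beta_0-\beta_D)\langle\psi,\Phi\rangle\approx(1-\beta_D)\langle\psi,h\rangle$, that is,
\begin{equation}\label{epsid}
\eps\approx\frac{\langle\psi,h\rangle}{\langle\psi,\Phi\rangle}.
\end{equation}
Under \eqref{G}, the right side is bounded below by Theorem~\ref{th-crit}(b).
\end{proof}

Let $\beta_1$ be the second largest eigenvalue of $K_U$.

\begin{cor}\label{cor-plane}
If \eqref{VD} holds with $\nu=\theta$, the following are equivalent:
\begin{enumerate}
\item[(a)] estimate \eqref{G};
\item[(b)] $\eps\ge c$;
\item[(c)] $\pi_{\phi_0}(B)\ge c$ and $\beta_0-\beta_1\ge c/T_U$.
\end{enumerate}
They imply \eqref{ruin} and \eqref{time}.
\end{cor}

\begin{proof}
Theorem~\ref{th-all} shows that (a) and (b) are equivalent. The relaxation time is at most a constant times the mixing time, so (a) implies (c) by Theorem~\ref{th-crit}. With $\psi$ as above and $\|\psi\|_2=1$,
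$$\beta_D\le\beta_1+(\beta_0-\beta_1)\langle\psi,\phi_0\rangle^2\le\beta_0-(\beta_0-\beta_1)\pi_{\phi_0}(B),$$
so (c) implies (b). Finally, \eqref{life} with $W=D$ and Lemma~\ref{lem-basic}(iv) verify the hypothesis of Remark~\ref{rem-time}.
\end{proof}

\begin{exa}
The corollary applies to $\Z^2$ and to the Sierpinski gasket graph. It also applies to the triangular lattice, and so to the three-player game with any stopping rule satisfying \eqref{round}. In these cases the Harnack inequality for $K_{\phi_0}$, at all scales and locations, is replaced by one inequality between two eigenvalues.
\end{exa}

The next lemma will be used to check that $\eps\geq c$.

\begin{lem}\label{lem-gap}
There is $c_0>0$ such that, if $0<\lambda\le1$ and $W=\{x\in U:h(x)<\lambda\}$ satisfies $\TT(W)\le c_0R^\theta$, then $\eps\ge c\lambda^2$.
\end{lem}

\begin{proof}
We may assume $\eps\le1/2$. Then $T_D\approx T_U\approx R^\theta$ by Lemma~\ref{lem-basic}. Start the walk from the law proportional to $\psi\pi$. Then
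$$T_D=\EE\tau_D\le\TT(W)+\PP(X_{\tau_W}\in D)\,\TT(D).$$
If $c_0$ is small, this forces $\PP(X_{\tau_W}\in D)\ge c$. Since $Kh\le h$ on $U$, we get $\langle\psi,h\rangle\ge c\lambda\pi(\psi)$. The same argument in $U$ gives $\langle\phi_0,h\rangle\ge c\lambda\pi(\phi_0)$.

By \eqref{killed}, $G_U\one_B\ge cR^\theta h$. Hence
$$C\phi_0(o)\pi(U)\ge\langle\phi_0,\one_B\rangle=\frac{\langle\phi_0,G_U\one_B\rangle}{T_U}\ge c\lambda\pi(\phi_0)\ge\frac{c\lambda}{\max\phi_0}.$$
With Lemma~\ref{lem-basic}(ii), this gives $\Phi\le C/\lambda$. Now use \eqref{epsid}.
\end{proof}

\section{John domains and two-sided estimates}\label{sec-John}

\subsection{$s$-John domains}

Write $\delta(x)=d(x,\mathfrak X\setminus U)$.

\begin{defin}
Let $s\ge1$ and $a>0$. A domain satisfying \eqref{round} is $s$-John, with constants $a,A$, if every $x\in U$ is joined to $o$ by a path $x=x_0,\dots,x_m=o$ in $U$ such that
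$$m\le AR,\qquad\delta(x_j)\ge aR\,(j/R)^s\quad(0\le j\le m).$$
\end{defin}

These classes grow with $s$, up to a change of $a$. For $s=1$ we get the John domains, which include the inner-uniform ones \cite{DHS0}. Set $\bar\nu=\max\{\nu,\theta+1\}$.

\begin{theo}[Hitting probabilities in $s$-John domains]\label{th-John}
Let $U$ be $s$-John.
\begin{enumerate}
\item[(i)] If $s<\bar\nu/(\bar\nu-\theta)$, or if $\nu=\theta$, then \eqref{G}, \eqref{ruin} and \eqref{time} hold.
\item[(ii)] If $s<1+\theta/(\bar\nu-1)$, then for each $\eta>0$, with constants depending on $\eta$,
\begin{equation}\label{far}
P_U(x,y_z^*)\approx T_U\phi_0(x)\phi_0(z)\mu_{zy}\quad\mbox{whenever } d(x,z)\ge\eta R .
\end{equation}
\item[(iii)] If $s=1$, then for all $t\ge1+d_U(o,z)$,
$$ce^{-C\Lambda(R,t)}\le\frac{P_U(t,o,y_z^*)\sqrt{\pi(U)}}{\min\{t,T_U\}\,\phi_0(z)\mu_{zy}}\le Ce^{-c\Lambda(R,t)}.$$
\end{enumerate}
\end{theo}

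The main point is that the walk quickly leaves the set where $h$ is small. The complement of $U$ may be too thin to help. Instead, we show that the walk hits a tube around a John path, on which $h$ is not small.

For any path $x_0,\dots,x_m=o$ in $U$ we have
\begin{equation}\label{chain}
h\ge\exp\Big(-C-C\sum_{i\ge j}\frac1{\delta(x_i)}\Big)\quad\mbox{on } B(x_j,\delta(x_j)/20).
\end{equation}
Indeed, let $j'=\min\{m,j+\lceil\delta(x_j)/20\rceil\}$. The killed walk passes from the ball with index $j$ to the one with index $j'$ with probability at least $c$. This follows from \eqref{killed}, or from ellipticity if $\delta(x_j)$ is bounded. Each step except the last accounts for at least $1/40$ of the sum. From the last ball the walk hits $B$ with probability at least $c$.

\begin{lem}\label{lem-thin}
Let $U$ be $s$-John and
$$0<p<p_*:=\frac\theta{s-1}-(\bar\nu-\theta-1),$$
where $p_*=\infty$ if $s=1$. Then $\TT(\{x\in U:h(x)<e^{-k}\})\le C_pR^\theta k^{-p}$ for $k\ge1$.
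\end{lem}

\begin{proof}
Increasing $s$ slightly if necessary, assume $s>1$. Define $\nu'>\bar\nu$ by $p=\theta/(s-1)-(\nu'-\theta-1)$. Then \eqref{VD} holds with $\nu'$.

For an integer $1\le\ell\le R/2$, put $\kappa=(R/\ell)^{s-1}$ and $\rho=\ell/\kappa$. On a John path, $\delta(x_j)\ge a\rho$ for $j\ge\ell$, and $\sum_{j\ge\ell}1/\delta(x_j)\le C\kappa$. By \eqref{chain} there are $C_1$ and $c_1\le1/4$ such that $h\ge e^{-C_1\kappa}$ on $B(x_j,c_1\rho)$ for $j\ge\ell$. Let $W=U\cap\{h<e^{-C_1\kappa}\}$. It suffices to prove
\begin{equation}\label{goal}
\TT(W)\le C\ell^\theta\kappa^{\nu'-\theta-1}=CR^\theta\kappa^{-p}.
\end{equation}
Indeed, consecutive values of $\kappa$ have bounded ratio, bounded $k$ is covered by Lemma~\ref{lem-basic}(iv), and the set in the lemma is empty for $k\ge CR^{s-1}$ by \eqref{chain}.

Let $x\in W$, so that $d(x,o)>R\ge2\ell$. Put $\bar\rho=\lceil\rho\rceil$ and $N=\lfloor\ell/\bar\rho\rfloor\in[1,\kappa]$. On the John path from $x$, choose $v_1,\dots,v_N$ with $d(x,v_i)=\ell+(i-1)\bar\rho$. The balls $B_i=B(v_i,c_1\rho)$ lie outside $W$. They satisfy $d(B_i,B_j)\ge|i-j|\bar\rho/2$ and $\pi(B_i)\approx V(v_i,\bar\rho)$. With $t=\lceil(6\ell)^\theta\rceil$, set
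$$F_i=\frac1{\pi(B_i)}\sum_{l\le t}K^l\one_{B_i},\qquad F=\sum_{i=1}^NF_i .$$
By \eqref{HK}, $F(x)\ge cN\ell^\theta/V(x,\ell)$.

Let $y\in B_j$ and $r=(1+|i-j|)\bar\rho\le\ell$. The terms of $F_i(y)$ with $l\le r^\theta$ are at most $C/V(y,r)$. This follows from \eqref{off} if $i\ne j$, and is trivial if $i=j$. The other terms are at most $C/V(y,l^{1/\theta})$. Since $\nu'>\theta$, \eqref{VD} gives
$$F_i(y)\le\frac{C\ell^\theta}{V(x,\ell)}\Big(\frac N{1+|i-j|}\Big)^{\nu'-\theta}.$$
As $\nu'-\theta>1$, we get $F(y)\le CN^{\nu'-\theta}\ell^\theta/V(x,\ell)$. By the strong Markov property, the unkilled walk from $x$ hits $\bigcup B_i$ by time $t$ with probability at least
$$\frac{F(x)}{\max_{\bigcup B_i}F}\ge cN^{1+\theta-\nu'}\ge c\kappa^{1+\theta-\nu'}.$$
By then it has left $W$. This proves \eqref{goal}.
\end{proof}

\subsection{Hitting probabilities}

\begin{proof}[Proof of Theorem~\ref{th-John}(i)]
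Whenever $p_*>0$, Lemmas~\ref{lem-thin} and~\ref{lem-gap} give $\eps\ge c$. If $\nu=\theta$, then $p_*>0$ for every $s$, and Corollary~\ref{cor-plane} applies.

The condition $s<\bar\nu/(\bar\nu-\theta)$ means $p_*>1$. We have $W_k^*(\xi)\subset D\cap\{h<2^{1-k}\}$, and $W_k^*(\xi)$ is empty for $k<-C$. So $\sum_k\TT(W_k^*(\xi))\le CR^\theta$. Proposition~\ref{pro-key} gives $\Gamma\ge c$ and $\EE_z[\sigma\mid\sigma<\tau_U]\le CR^\theta$. Apply Theorem~\ref{th-crit} and Remark~\ref{rem-time}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-John}(ii)]
Here $p_*>\theta$, so (i) applies and $h\approx\Phi$. The lower bound is in Theorem~\ref{th-crit}. For the upper bound we first show, by the box argument, that
\begin{equation}\label{box}
\PP_x(\tau_{B(x,\eta R/4)}<\tau_U)\le C_\eta h(x).
\end{equation}
Let $\emptyset\neq W\subset U$. By Markov's inequality and \eqref{exit}, the walk travels a distance $C\TT(W)^{1/\theta}$ by time $\tau_W$ with probability at most $1/e$. By iteration, it travels a distance $r$ by that time with probability at most $\exp(1-cr\TT(W)^{-1/\theta})$.

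Fix $p\in(\theta,p_*)$. Let $\tau_j$ be the exit time from $U\cap\{h<\exp(-2^j)\}$, and let $r_j=C_1R\,2^{j(1-p/\theta)}$. By Lemma~\ref{lem-thin}, if $C_1$ is large, the walk travels a distance $r_j$ by time $\tau_j$ with probability at most $\exp(-2^{j+2})$, from any start. Choose $j_0$, independent of $R$, with $\sum_{j\ge j_0}r_j<\eta R/4$.

The times $\tau_j$ decrease with $j$ and vanish for large $j$. On the event in \eqref{box}, either $X_{\tau_{j_0}}\in U$, or there is $j\ge j_0$ such that $X_{\tau_{j+1}}\in U$ and the walk travels a distance $r_j$ during $[\tau_{j+1},\tau_j]$. Since $Kh\le h$ on $U$, we have $\PP_x(X_{\tau_j}\in U)\le h(x)\exp(2^j)$. The probability in \eqref{box} is therefore at most
$$h(x)\Big(\exp(2^{j_0})+\sum_{j\ge j_0}\exp(2^{j+1}-2^{j+2})\Big),$$
which proves \eqref{box}.

By \eqref{off} and Lemma~\ref{lem-basic}, $g_U(x',z')\le C_\eta T_U/\pi(U)$ if $d(x',z')\ge\eta R/4$. For large $R$, apply the strong Markov property and \eqref{box} at both $x$ and $z$. This gives
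$$g_U(x,z)\le C_\eta h(x)h(z)T_U/\pi(U)\approx T_U\phi_0(x)\phi_0(z).$$
For bounded $R$ the same bound holds because $h\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-John}(iii)]
By \eqref{time}, we may assume $t\le CR^\theta$. Then $\min\{t,T_U\}\approx t$, and powers of $R^\theta/t$ can be absorbed in the exponentials.

For the upper bound, stop the walk when it leaves $B(o,R-1)$. By \eqref{exit} and \eqref{gup},
$$g_U(t,o,z)\le Ce^{-c\Lambda(R,t)}R^\theta\Phi(z)/\pi(U).$$

For the lower bound, suppose first that $t\le C_2R$. Then $\Lambda(R,t)\ge cR$, and following a shortest path in $U$ gives $g_U(t,o,z)\ge e^{-CR}/\pi(U)$, which is enough.

Otherwise, put $N=C_1\Lambda(R,t)$ and $r=R/N$, so that $Nr^\theta=C_1^{1-\theta}t$. We take $C_1$ large, and then $C_2$ so large that $r$ exceeds any required constant. Let $W=\{x\in U:\delta(x)<r\}\subset D$. Each point of $W$ is within distance $Cr$ of a ball of radius $r$ that misses $W$, so $\TT(W)\le Cr^\theta$ by \eqref{HK}. Now \eqref{life} and Lemma~\ref{lem-thin} with $p=\theta$ give
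$$\EE_z[\tau_W\mid\sigma<\tau_U]\le C\sum_{k\ge1}\min\{r^\theta,R^\theta k^{-\theta}\}\le CNr^\theta .$$
So the killed walk from $z$ reaches $U\setminus W$ within time $CNr^\theta$ with probability at least $h(z)/2$.

On the John path from the point reached, $\delta(x_j)\ge\max\{r-j,aj\}\ge cr$. Apply \eqref{killed} along a chain of at most $CN$ balls of radius $c'r$ that follows this path to $o$. We obtain
$$g_U(CNr^\theta,z,o)\ge e^{-CN}h(z)\,r^\theta/\pi(U).$$
Since $CNr^\theta\le t$ for large $C_1$, and $h\approx\Phi$, this is the desired bound.
\end{proof}

\section{Examples}\label{sec-ex}

In this section the chain is simple random walk on $\Z^n$, so that $T_U\le\TT(U)\le CR^2$. We write $u=u_{1/\beta_0}\approx\Phi$. An $r$-cell is a closed cube of the grid $r\Z^n$. To make $\Gamma$ small, we force the walk conditioned to reach $B$ through a long winding tube. Shortcuts keep the geometry under control, but they are too narrow for the walk to use.

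\subsection{Corridors, snakes and sparse obstacles}

\emph{Corridors.} Consider a straight corridor of width at most $2\rho$ whose sides lie outside $U$. The walk is killed with probability at least $c$ each time it advances by $\rho$. Summing over the possible entrance times, the probability that it ever crosses a corridor with $\mbox{length}/\rho\ge\lambda$ is at most
\begin{equation}\label{corr}
CR^2e^{-c\lambda}.
\end{equation}

\emph{Snakes.} Divide a cube of side $lw$, with $l\ge4$ even, into $m=l^n$ cells of side $w$. Order them back and forth so that consecutive cells share a face, each row parallel to $e_n$ is traversed in one run, and the layers orthogonal to $e_1$ are filled one after another. Let $\Sigma$ be the union of the closed $(n-1)$-faces shared by non-consecutive cells. A lattice path in the open cube that avoids $\Sigma$ and joins the first layer to the last visits at least $m/2$ cells. Its length is therefore at least $cmw$.

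The Carne-Varopoulos bound \cite{Carne}, applied to the walk on a set $W$ that holds instead of exiting, gives $K_W^t(x,y)\le2e^{-d_W(x,y)^2/2t}$. Hence, if $W\subset U$, $x\in W$ and $\kappa\le1$,
\begin{equation}\label{CV}
\PP_x\big(d_W(x,X_t)\ge cmw\mbox{ for some } t\le\kappa mw^2,\ t<\tau_W\big)\le R^Ce^{-c'm/\kappa}.
\end{equation}

\emph{Sparse obstacles.} Let $n\ge3$, let $Q(x,r)$ be the lattice $\ell^\infty$-ball, and let $\capa$ be the capacity of simple random walk \cite{LL}.

\begin{lem}\label{lem-sparse}
There are $\eta_0,c>0$, depending only on $n$, with the following property. Let $x_0,\dots,x_M\in\Z^n$ and $r_0,\dots,r_M\ge1$ satisfy $r_0=r_M=1$ and
$$\tfrac12\le\frac{r_{i+1}}{r_i}\le2,\qquad\|x_{i+1}-x_i\|_\infty\le r_i,\qquad\capa(Q(x_i,4r_i)\setminus U)\le\eta_0r_i^{n-2}.$$
Then the walk from $x_0$ hits $x_M$ before $\tau_U$ with probability at least $c^{M+1}$.
\end{lem}

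\begin{proof}
Let $f_i(x)$ be the probability of ever hitting $F_i=Q(x_i,4r_i)\setminus U$ from $x$. The last exit decomposition gives $\sum_{Q(x_i,r_i)}f_i\le Cr_i^2\capa(F_i)$. So at least half of the points of $Q(x_i,r_i)$ satisfy $f_i\le C\eta_0$. Call them good. If $r_i=1$ and $\eta_0$ is small, then $F_i$ is empty.

From a good point of $Q(x_i,r_i)$, the unkilled walk hits a good point of the next cube before leaving $Q(x_i,4r_i)$ with probability at least $2c$. It does so without hitting $F_i$ with probability at least $2c-C\eta_0\ge c$. Iterating proves the lemma.
\end{proof}

\subsection{The exponent $1-2/n$ is optimal}

If $U\subset B_U(o,AR)$, then $L\le CR$ by ellipticity. When also $\eps\ge c$, Theorem~\ref{th-all} shows that \eqref{ruin} holds up to a factor $\exp(CR^{1-2/n})$. This factor is attained, so the exponent in \eqref{main} cannot be lowered.

\begin{theo}\label{th-exp}
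Let $n\ge3$. There are $A,c>0$ and, for arbitrarily large $R$, domains with $B(o,4R)\subset U\subset B_U(o,AR)$ and $\eps\ge c$, such that for some $y\in\partial U$,
$$P_U(o,y)\le\exp(-cR^{1-2/n})\,T_U\phi_0(o)\sum_z\phi_0(z)\mu_{zy}.$$
\end{theo}

\begin{proof}
Let $1/\alpha$ and $1/\eta$ be large fixed integers. For large even $l$, put
$$w=l^{n-1}/\alpha,\qquad S=lw,\qquad R=S/\eta,\qquad m=l^n=\alpha S.$$
Let $\mathcal M=[-5R,5R]^n$ and $o=0$. Fill $\mathcal Q=[0,S]^{n-1}\times[5R+S,5R+2S]$ with a snake of $w$-cells whose first cell sits on $\mathcal C=[0,w]^{n-1}\times[5R,5R+S]$. Take the lattice points of $\operatorname{int}(\mathcal M\cup\mathcal C\cup\mathcal Q)\setminus\Sigma$. Join each row other than the first to $\mathcal M$ by adding the lattice segment that prolongs its axis. The resulting domain $U$ has inner radius at most $CR$.

We have $U_0\subset U\subset U_1$, where $U_0,U_1$ are the open lattice cubes of half-sides $5R$ and $5R+2S$. Cubes are John domains, so $T_{U_1\setminus B}\le(1-c_1)T_{U_1}$ with $c_1$ independent of $\eta$. The explicit eigenvalues of cubes give $T_{U_1}\le(1+C\eta)T_{U_0}$. By monotonicity, $\eps\ge c_1/2$ if $\eta$ is small.

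Let $y$ be the center of the face $x_1=S$ of the last cell, and let $z$ be its only neighbor in $U$. A chain of $C(m+\log R)$ cubes through the snake and $\mathcal C$ gives $h(z)\ge e^{-C_1m}$ for large $l$, with $C_1$ depending only on $n$. To reach $B$ from $z$, the walk must cross a thin segment or run through the snake. By \eqref{corr} and \eqref{CV},
$$\PP_z(\sigma<\tau_U,\ \sigma\le\kappa mw^2)\le R^C(e^{-cm/\alpha}+e^{-cm/\kappa})\le h(z)/2$$
if $\alpha$ and $\kappa$ are small. Hence $u(z)\ge\frac12h(z)\exp(\kappa mw^2/T_U)$. Since $mw^2=S^2m^{1-2/n}$, we get $\Gamma(z)\le C\exp(-cR^{1-2/n})$. Apply \eqref{up}, with $b\ge c\eps^2$.
\end{proof}

\subsection{The two critical John exponents}

\begin{theo}\label{th-sharp}
Let $n\ge2$ and $s\ge1$. Say that an estimate holds uniformly if, for all $a,A$, it holds on the $s$-John domains of $\Z^n$ with constants independent of $U$ and $R$.
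\begin{enumerate}
\item[(i)] Estimate \eqref{ruin} holds uniformly if and only if $s<n/(n-2)$. There is no restriction when $n=2$.
\item[(ii)] Estimate \eqref{far} holds uniformly for every $\eta>0$ if and only if $s<\min\{2,(n+1)/(n-1)\}$.
\end{enumerate}
\end{theo}

Sufficiency is Theorem~\ref{th-John}. Since the classes grow with $s$, it remains to give counterexamples at the critical values.

\subsubsection*{Blocks with a network of pipes}

Let $n\ge3$, $q\in\{n-2,n-1\}$ and $s=1+2/q$. Let $\alpha$ be a small number of the form $4\cdot16^{-i_0}$, and set
$$\ell_i=16^{-qi}R,\qquad\rho_i=\alpha16^{-2i}\ell_i=\alpha R(\ell_i/R)^s .$$
We always take for $R$ the least power of $16$ such that all the $\rho_i$ in use are at least $4$. The main room is $\mathcal M=[0,10R]^{n-1}\times[-10R,0]$, and $o$ is its center.

For $j<k$, a \emph{block of type $(j,k)$} is an $\ell_j$-cell $\mathcal Q$ standing on the top face of $\mathcal M$, with the following structure.
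\begin{itemize}
\item For $j\le i\le k$, let $\mathcal N_i$ be the set of points of $\mathcal Q$ having at least $n-1$ coordinates within $\rho_i$ of $\ell_i\Z$. It is a union of $\rho_i$-cells that form pipes along the edges of the $\ell_i$-grid. Let $\mathcal N=\bigcup\mathcal N_i$, and let $\mathcal I$ be the closure of $\mathcal Q\setminus\mathcal N$.
\item Call a $2\ell_k$-cell of $\mathcal Q$ \emph{free} if it is not contained in $\mathcal N$. Let $Z$ and $Z'$ be the unions of the open cubes of sides $\ell_k$ and $3\ell_k/2$ concentric with the free cells.
\item Let $w=16^{-(k-1)(q-n+3)}R$, a multiple of $16\ell_k$. Let $\Sigma$ be either empty or the set of faces defined by a snake of $w$-cells filling $\mathcal Q$.
\item The \emph{walls} of the block are $(\partial\mathcal I\setminus Z)\cup(\Sigma\cap\mathcal I)$, where $\partial\mathcal I$ is the topological boundary.
\end{itemize}
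Given blocks with disjoint interiors, take the interior of their union with $\mathcal M$ and remove all walls. Call the result $\Omega$, and let $U=\Omega\cap\Z^n$. We record three properties.

\medskip\noindent\emph{(P1) The pipes are hard to use.}
Each ratio $\rho_i/\ell_k$ is either at most $1/4$ or a multiple of $4$. In the second case $\mathcal N_i$ is a union of $2\ell_k$-cells. In the first case, if $i<k$, then $\mathcal N_i$ misses $Z'$. So in a free cell, $\mathcal N\cap(Z'\setminus Z)$ consists of $2n$ straight walled corridors of length $\ell_k/4$ and width $2\rho_k$. A walk in $U$ started in $\mathcal I$ can leave $\mathcal I\cup Z'$ only by crossing one of them. By \eqref{corr}, this has probability at most $CR^2\exp(-c16^{2k}/\alpha)$. Note also that $U\cap(\mathcal I\cup Z')$ misses $\Sigma$ and the boundary of $\mathcal Q$.

\medskip\noindent\emph{(P2) The domain is $s$-John with $a=c\alpha$.}
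From a point of $\mathcal M$, go straight to $o$. From a point in a block, first go to the center of a $\rho_k$-cell containing it. This is possible inside $U$, with $\delta$ growing linearly, because the complement of $\Omega$ is a union of closed $4$-cells and their faces.

If this $\rho_k$-cell is in $\mathcal I$, it lies in an $\ell_k$-cell $\mathcal C$ of a free cell. Shift it one step at a time toward the center of $\mathcal C$. This never takes it into $\mathcal N$ or across $\Sigma$. The $2^n$ cells touching that center are in $\mathcal I$, and one of them is in the closure of $Z$. Moving on inside $Z$, we reach a cell of $\mathcal N_k$ after $O(\ell_k/\rho_k)$ steps in all.

For $i>j$, a chain of $O(\ell_i/\rho_i)$ face-adjacent $\rho_i$-cells of $\mathcal N_i$ leads from any such cell to a vertex of the $\ell_{i-1}$-grid, and so into a $\rho_{i-1}$-cell of $\mathcal N_{i-1}$. For $i=j$, such a chain leads into $\mathcal M$. Follow the centers of these cells, and then go straight to $o$.

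During stage $i$, the length traveled so far is at most $C\ell_i$, while $\delta\ge c\rho_i=c\alpha R(\ell_i/R)^s$. After $l$ steps in $\mathcal M$, the length is at most $C\ell_j+l$, while $\delta\ge c(\rho_j+l)$. This proves (P2).

\medskip\noindent\emph{(P3) The pipes are easy to avoid.}
Call an axis-parallel line \emph{clear} if, for $j\le i\le k$, each of its $n-1$ fixed coordinates is at distance at least $\rho_i+\min\{\ell_i,w\}/4$ from $\ell_i\Z$. We claim that, for small $\alpha$, for $x$ on a clear line and $1\le r\le w/20$,
\begin{equation}\label{capest}
\capa(Q(x,4r)\cap\mathcal N)\le\eta_0r^{n-2}.
\end{equation}
Since $n\ge3$, the line is at $\ell^\infty$-distance at least $\min\{\ell_i,w\}/4$ from $\mathcal N_i$. So only levels with $\ell_i\le16r$ meet $Q(x,4r)$. Each of them contributes at most $C(r/\ell_i)^n$ tubes of length $\ell_i$ and width $2\rho_i$.

On such a tube, the Green potential of counting measure on the axis is at least $c\sum_{l\le\ell_i/2}(\rho_i+l)^{2-n}$. The capacity of the tube is thus at most $C\ell_i\rho_i^{n-3}$ if $n\ge4$, and at most $C\ell_i/\log(\ell_i/\rho_i)$ if $n=3$. In both cases it is at most $\zeta\ell_i(\rho_i/\alpha)^{n-3}$, where $\zeta\to0$ as $\alpha\to0$. The left side of \eqref{capest} is therefore at most
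$$C\zeta r^n\sum_{i\le k}\ell_i^{1-n}(\rho_i/\alpha)^{n-3}=\frac{C\zeta r^n}{R^2}\sum_{i\le k}16^{2i(q-n+3)}\le\frac{C'\zeta r^n}{w^2},$$
which proves the claim.

To find clear lines we use the following fact: if $\ell\le\ell'$ are powers of $16$, then $(\ell'-1)/3\equiv(\ell-1)/3\pmod\ell$.

\subsubsection*{Failure of \eqref{ruin} at $s=n/(n-2)$}

Take $q=n-2$ and $J$ large. For $n\le j\le2J+1$, let
$$\mathcal Q_j=[a_j,a_{j+1}]\times[0,\ell_j]^{n-1},\qquad a_n=0,\quad a_{j+1}=a_j+\ell_j,$$
be a block of type $(j,nj+1)$ with a snake. Its cells have side $w_j=16^{-nj}R$, and their number is $m_j=16^{2nj}$. Thus
$$m_jw_j^2=R^2,\qquad\rho_j=\alpha w_j,\qquad\log R\le C(J+\log(1/\alpha)).$$
Put $\omega_j=(w_j-1)/3$. Lines whose fixed coordinates are all congruent to $\omega_j$ modulo $w_j$ are clear in $\mathcal Q_j$.

For $n\le j\le2J$, add to $U$ the single point $z_j=(a_{j+1},\omega_j,\dots,\omega_j)$. It is a door in the wall between $\mathcal Q_j$ and $\mathcal Q_{j+1}$, because $w_j\le\ell_{j+1}$. The line through $z_j$ parallel to $e_1$ is clear in both blocks. Property (P2) persists, and the doors are the only new exits in (P1). Here $p_*=1$, so Lemmas~\ref{lem-thin} and~\ref{lem-gap} give $\eps\ge c$, and then $b\ge c$, with $c$ depending on $\alpha$ but not on $J$.

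\emph{A lower bound for $h$.} Each $w_j$-cell of $\mathcal Q_j$ contains one point with all coordinates congruent to $\omega_j$. Go from $z_j$ to $z_{j-1}$ along clear lines, through these points in the order of the snake. Along this route place cubes of radius $w_j/100$, shrinking geometrically near the two doors so that their fourfold enlargements stay inside $\mathcal Q_j$. The enlarged cubes meet no walls outside $\mathcal N$. Take a bounded number of direct steps at each door. Lemma~\ref{lem-sparse} and \eqref{capest} give
$$h(z_j)\ge e^{-C(m_j+\log R)}h(z_{j-1}).$$
By \eqref{chain} and the path in (P2), $h(z_n)\ge e^{-C/\alpha}R^{-C}$. Since $m_j$ grows geometrically, for large $J$ we get
\begin{equation}\label{hdoor}
h(z_j)\ge e^{-C_1m_j},\qquad J\le j\le2J,
\end{equation}
with $C_1$ independent of $\alpha$.

\emph{Each block takes time of order $R^2$.} Start the walk at $z_j$, where $J\le j\le2J$. Let $\sigma'$ be the hitting time of $z_{j-1}$, and let
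$$\mathcal G=\{\kappa R^2<\sigma'<\min\{\sigma,\tau_U\}\}.$$
Let $W$ consist of the doors $z_i$, $i\ge j-1$, and the sets $U\cap(\mathcal I\cup Z')$ of the blocks $\mathcal Q_i$, $i\ge j$. Then $d_W(z_j,z_{j-1})\ge cm_jw_j$.

Suppose that $\sigma<\tau_U$ and $\mathcal G$ fails. Then the walk either crosses one of the corridors of (P1) in a block $\mathcal Q_i$ with $i\ge j$, or reaches $z_{j-1}$ inside $W$ by time $\kappa m_jw_j^2$. By \eqref{corr}, \eqref{CV} and \eqref{hdoor}, if $\alpha$ and $\kappa$ are small and $J$ is large, this has probability at most
$$R^C(e^{-cm_j/\alpha}+e^{-cm_j/\kappa})\le e^{-m_j}h(z_j).$$
The strong Markov property at $\sigma'$ now gives
\begin{align*}
(1-e^{-m_j})h(z_j)&\le\PP_{z_j}(\mathcal G)\,h(z_{j-1}),\\
u(z_j)&\ge\beta_0^{-\kappa R^2}\,\PP_{z_j}(\mathcal G)\,u(z_{j-1}).
\end{align*}
As $T_U\le CR^2$, the ratio $u/h$ grows by a factor at least $e^{c\kappa}$ from each door to the next. Since $u\ge h$, we conclude that $\Gamma(z_{2J})\le Ce^{-c\kappa J}$.

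Take $y=z_{2J}+e_2\in\partial U$. Its neighbors in $U$ are within inner distance $2$ of $z_{2J}$, and $\Gamma$ changes by a bounded factor along each edge. By \eqref{up}, the ratio of the left side of \eqref{ruin} to the right side tends to zero as $J\to\infty$. This proves Theorem~\ref{th-sharp}(i).

\subsubsection*{Failure of \eqref{far} at $s=\min\{2,(n+1)/(n-1)\}$}

Let $n\ge3$ and $q=n-1$. Take one block $[0,R]^n$ of type $(0,k)$, with $\Sigma=\emptyset$ and $k$ large. Put $\omega=(R-1)/3$ and
$$x=(1,\omega,\dots,\omega),\qquad z=(R-1,\omega,\dots,\omega).$$
Both points are adjacent to $\partial U$, and the line through them is clear. As $R/w\le16^{2k}$, Lemma~\ref{lem-sparse} gives
$$g_U(x,z)\ge\exp(-C_116^{2k})$$
for large $k$, with $C_1$ independent of $\alpha$. On the other hand $s<n/(n-2)$, so $\Phi\le C_\alpha h$ by Theorems~\ref{th-John}(i) and~\ref{th-crit}. By (P1),
$$T_U\phi_0(x)\phi_0(z)\le C_\alpha R^4\exp(-c16^{2k}/\alpha).$$
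For small $\alpha$, these two bounds contradict \eqref{far} as $k\to\infty$.

For $n=2$, take $q=2$, so that $s=2$. Define $\mathcal M$ and $\mathcal N\subset[0,R]^2$ as above. Let $\Omega$ be the interior of the union of $\mathcal M$, $\mathcal N$, the strip $[0,R]\times[R+\ell_k,R+2\ell_k]$, and the corridors
$$[i\ell_k,i\ell_k+\rho_k]\times[R,R+\ell_k],\qquad0\le i<R/\ell_k .$$
From the strip, a chain of $O(\ell_k/\rho_k)$ cells leads to $\mathcal N_k$, so $U$ is $2$-John as in (P2). Let $x,z$ be adjacent to the midpoints of the two ends of the strip. Since $R/\ell_k=16^{2k}$, a chain of balls along the strip gives the same lower bound for $g_U(x,z)$. The same upper bound for $T_U\phi_0(x)\phi_0(z)$ follows from \eqref{corr} and Theorem~\ref{th-John}(i). This completes the proof of Theorem~\ref{th-sharp}. \qed

\subsection{Conclusion}

On a Harnack graph, the Perron-Frobenius description of harmonic measure from a central point needs only that the Doob transform return to the center in time $O(T_U)$. This can fail because of a second well, which $\eps$ detects. When $\nu>\theta$ it can also fail because of long thin passages, whose effect is bounded by \eqref{main}.

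Three limitations remain. The necessary conditions in Theorem~\ref{th-crit} and Corollary~\ref{cor-plane} are derived from the full estimate \eqref{G}, not from its boundary values alone. Optimality of the exponents is proved only for $\Z^n$. Finally, for starting points close to the exit we give only a lower bound, so \cite[Theorems 6.14 and 6.16]{DHS} remain more precise there when $U$ is inner-uniform.

\end{document}
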